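\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{eg}{Example}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Aff}{\mathcal{A}(\Omega)}
\newcommand{\Tr}{\mathrm{Tr}}

\title{Preparation Uncertainty Implies Measurement Uncertainty\\ Exactly for Locally Self-Dual Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Limits on preparing sharp values of several observables often turn into limits on measuring them jointly. Takakura and Miyadera established such a transfer in finite dimensional generalized probabilistic theories (GPTs) that are transitive and self-dual. They asked whether these assumptions can be weakened and whether infinite dimensions can be reached. Both questions are answered here. In an arbitrary GPT, all preparation bounds for a finite family of sharp measurements transfer to calibration errors if and only if the family has a property that we call local self-duality. Under this weaker assumption, the parameter $\epsilon=\epsilon_1+\epsilon_2$ in their error bar inequality improves to $\epsilon/(1+\epsilon)$, which is optimal. For two quantum projective measurements we prove a dichotomy: either the transfer holds with no loss of confidence at all, or on many copies the measurement errors can be made exponentially small while the preparation uncertainty becomes maximal. The second case occurs for functions of position and momentum.
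\end{abstract}

\section{Introduction}
Heisenberg's uncertainty principle \cite{Heis} has developed into two kinds of statement. A \emph{preparation uncertainty relation} (PUR) says that no state gives concentrated distributions for two observables \cite{Rob,LP}. A \emph{measurement uncertainty relation} (MUR) says that no single apparatus approximates both. For position and momentum the two kinds have matching forms \cite{Wer,BP,BLW}, and Miyadera \cite{Miy} showed that PURs yield MURs for every pair of projection-valued measures (PVMs) in finite dimension. Both notions make sense in generalized probabilistic theories (GPTs), where Saha \emph{et al.} \cite{Saha} related them for a special type of binary observable. Takakura and Miyadera \cite{TM} extended the inequalities of \cite{Miy} to ideal measurements in regular polygon theories and in finite dimensional theories that are transitive and self-dual for an invariant inner product. Their entropic sequel \cite{TM2} treats the same class (see also \cite{Tak}), and we know of no extension of these inequalities beyond it. Three problems were left open in \cite{TM}: to relax the assumptions, to treat infinite dimensional systems, and to decide whether the invariance of the inner product is a restriction when there are infinitely many pure states.

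The present paper settles these problems and strengthens the inequality itself. We give a condition on a family of measurements that is necessary and sufficient for all its PURs to transfer, in any GPT (Theorem \ref{thm:iff}). The condition covers every case of \cite{TM}, as well as theories that are neither transitive nor self-dual. It yields the error bar inequality of \cite{TM} at a strictly better, and optimal, confidence level (Theorem \ref{thm:bar}, Proposition \ref{prop:opt}). For a pair of PVMs satisfying it, no confidence is lost (Theorem \ref{thm:lossless}). For a pair violating it, the inequalities of \cite{Miy,TM} break down on tensor powers (Theorem \ref{thm:dich}). The averaging over eigenstates in the sufficiency proof is the idea of \cite{Miy,TM}. The converse, the improved levels and the dichotomy are, to our knowledge, new.

Section \ref{sec2} sets up GPTs, defines the condition and identifies theories in which it holds. Section \ref{sec3} recalls the measures of uncertainty and then proves the main theorems. Section \ref{sec4} discusses their scope. Three longer arguments are placed in the appendices.

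\section{GPTs}\label{sec2}
This section fixes the framework. No bound on the dimension is assumed unless it is stated.

\subsection{States, effects, and measurements}
A \emph{state space} is a nonempty compact convex subset $\Omega$ of a locally convex Hausdorff space. Let $\Aff$ be the space of continuous real affine functions on $\Omega$, ordered pointwise, and let $u$ be the constant function $1$. Let $V$ be the dual of $\Aff$ with the weak* topology, and $V_+$ its cone of positive functionals. We write $h(v)$ for the pairing and identify $\Omega$ with $\{v\in V_+\mid u(v)=1\}$. We shall use Krein's extension theorem: a positive linear functional on a subspace of $\Aff$ containing $u$ extends to an element of $V_+$. See \cite{Alf} for this background.

An \emph{effect} is an $f\in\Aff$ with $0\le f\le u$. A \emph{measurement} is a finite family $F=\{f_a\}_{a\in A}$ of effects with sum $u$. A state with $f_a(\omega)=1$ is an \emph{eigenstate} of $f_a$, and $F$ is \emph{sharp} if every $f_a$ has one.

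In finite dimension we use the terms of \cite{TM}. An effect is \emph{pure} if it is extreme among the effects, and \emph{indecomposable} if it spans an extreme ray of the cone of positive functions. A measurement is \emph{ideal} if each of its effects is nonzero and has the form $f$ or $u-f$, where $f$ is a sum of pure indecomposable effects. The group of affine bijections of $\Omega$ is denoted by $GL(\Omega)$, and $\Omega$ is \emph{transitive} if its extreme points (pure states) form one orbit. The cone $V_+$ is \emph{self-dual} if $V_+=\{y\mid\langle x,y\rangle\ge0\ \text{for all }x\in V_+\}$ for some inner product.

\subsection{Local self-duality}
Self-duality turns every effect into an unnormalized state. We ask for such a correspondence only on the span of the measurements under study, and we do not require it to be invertible.

\begin{defi}[Local self-duality]
Let $F^i=\{f^i_a\}_{a\in A_i}$ $(i=1,\dots,k)$ be sharp measurements, and let $E\subset\Aff$ be the linear span of their effects. The family $(F^1,\dots,F^k)$ is \emph{locally self-dual} if there is a linear map $J\colon E\to V$ such that
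\begin{equation}\label{eq:J}
Jh\in V_+\ \text{ whenever }h\ge0,\qquad u(Ju)=1,\qquad (u-f^i_a)(Jf^i_a)=0\ \text{ for all }i,a.
\end{equation}
\end{defi}
Thus $Ju=\sum_aJf^i_a$ decomposes one and the same state into eigenstates of each $F^i$. The map $J$ plays the role of the maximally entangled state in \cite{Miy,SRW}, and is akin to the perfectly correlating states of Wilce \cite{Wil}.

The next proposition answers the question that closes Appendix B of \cite{TM}, where finitely many pure states were assumed. Its proof is in Appendix \ref{appA}.

\begin{prop}\label{prop:inv}
Let $\Omega$ be finite dimensional and transitive. If $V_+$ is self-dual for some inner product, then it is self-dual for a $GL(\Omega)$-invariant one.
\end{prop}

\begin{prop}\label{prop:class}
Let $\Omega$ be finite dimensional. In each of the following cases, ideal measurements are sharp and every finite family of them is locally self-dual:
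\begin{itemize}
\item[(i)] $\Omega$ is transitive and $V_+$ is self-dual for some inner product;
\item[(ii)] $\Omega$ is the state space of a Euclidean Jordan algebra, not necessarily simple;
\item[(iii)] $\Omega$ is centrally symmetric and $GL(\Omega)$ acts transitively on the pure indecomposable effects.
\end{itemize}
\end{prop}
\begin{proof}
It suffices to find an inner product on $\Aff$ that is nonnegative on pairs of positive functions and satisfies
\begin{equation}\label{eq:orth}
\langle u-f,f\rangle=0
\end{equation}
for every effect $f$ that is a sum of pure indecomposable effects. Indeed, \eqref{eq:orth} is symmetric in $f$ and $u-f$, so $Jh=\langle\,\cdot\,,h\rangle/\langle u,u\rangle$ satisfies \eqref{eq:J}. Moreover $Jf^i_a\ne0$, so $Jf^i_a$ normalizes to an eigenstate.

In cases (i) and (ii) there is a self-dualizing inner product for which all pure states have the same length $r$. For (i) this follows from Proposition \ref{prop:inv}. For (ii) take the trace form, for which the pure states are the primitive idempotents \cite{FK}. We identify $\Aff$ with $V$ and argue as in \cite{TM}. By the Cauchy--Schwarz inequality, the pure indecomposable effects are the vectors $\omega/r^2$ with $\omega$ pure. If $f=\sum_j\omega_j/r^2\le u$, then $f(\omega_j)=1$, that is, $\langle u-f,\omega_j\rangle=0$. Summing over $j$ gives \eqref{eq:orth}.

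In case (iii), write each affine function as $su+\phi$, where $\phi$ vanishes at the centre. It is positive exactly when $\|\phi\|_\infty\le s$. Hence the pure indecomposable effects are the functions $(u+\phi)/2$ with $\phi$ extreme in the unit ball. These $\phi$ form one orbit, so they all have length $1$ for a suitable invariant inner product $(\cdot,\cdot)$. By convexity, $(\phi,\phi)\le\|\phi\|_\infty^2$ for all $\phi$. Therefore
\[
\langle su+\phi,\,s'u+\phi'\rangle:=ss'+(\phi,\phi')
\]
is nonnegative on positive functions, and \eqref{eq:orth} holds for a single pure indecomposable effect. An effect that is a sum of two or more of them takes the value $1$ at the centre. It then equals $u$, and \eqref{eq:orth} is trivial.
\end{proof}

\begin{eg}[Polytope theories]
Simplices and regular polygons with an odd number of sides fall under (i). All other regular polytopes, in every dimension, fall under (iii). So Proposition \ref{prop:class} contains all theories of \cite{TM,TM2}. Case (iii) also contains the rhombic dodecahedron. This is not transitive, because its vertices have two different degrees, and not self-dual, because it has 14 vertices and 12 facets.
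\end{eg}

\subsection{Quantum theories of arbitrary dimension}
Let $\Omega$ be the set of all states of a von Neumann algebra $\mathfrak M$, such as the algebra $B(\HH)$ of bounded operators on a Hilbert space. Then $\Aff$ is the self-adjoint part of $\mathfrak M$, and we write $\omega(X)$ for expectation values. A PVM $F=\{F_a\}_a$ will always consist of finitely many nonzero projections, so it is sharp. Put $\LL_F(X)=\sum_aF_aXF_a$, and call a state $\tau$ \emph{undisturbed} by $F$ if $\tau\circ\LL_F=\tau$. This is equivalent to $\tau(F_aX)=\tau(XF_a)$ for all $a$ and all $X\in\mathfrak M$.

\begin{prop}\label{prop:q}
A finite family of PVMs is locally self-dual if and only if some state is undisturbed by all its members.
\end{prop}
\begin{proof}
Given $J$, the positive functional $\rho=JF^i_a$ vanishes on $1-F^i_a$. By the Cauchy--Schwarz inequality, $\rho(X)=\rho(F^i_aXF^i_a)$, so $\rho\circ\LL_{F^i}=\rho$. Summing over $a$ shows that $Ju$ is undisturbed by $F^i$.

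Conversely, let $\tau$ be undisturbed by every $F^i$. The operators $Y$ with $\tau(YX)=\tau(XY)$ for all $X$ form a C*-algebra containing $E$. Put $(Jh)(X)=\tau(Xh)$. For $h\ge0$ this equals $\tau(h^{1/2}Xh^{1/2})$, so $Jh$ is positive. The other conditions in \eqref{eq:J} are immediate.
\end{proof}

In finite dimension the normalized trace is undisturbed by every PVM. On a general $B(\HH)$, a common undisturbed state is a \emph{hypertrace} for the algebra generated by the projections. Its existence is the amenability condition of Connes and Bekka \cite{Con,Bek}; see \cite{PRS} for recent characterizations.

\section{Preparation Uncertainty and Measurement Uncertainty in Arbitrary GPTs}\label{sec3}
We first recall the quantities used in \cite{Miy,TM}, and then state and prove the main results.

\subsection{Widths of probability distributions}
Let $(A,d)$ be a finite metric space, and put $O(a;w)=\{x\in A\mid d(x,a)\le w/2\}$. The distribution $\omega^F=\{f_a(\omega)\}_a$ has \emph{overall width} and \emph{minimum localization error}
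\[
W_\epsilon(\omega^F)=\inf\Bigl\{w>0\Bigm|\exists x:\sum_{a\in O(x;w)}f_a(\omega)\ge1-\epsilon\Bigr\},\qquad
LE(\omega^F)=1-\max_af_a(\omega).
\]
More generally, take a finite set $X$ of guesses and \emph{cost functions} $c_i\colon A_i\times X\to\R$. The least expected cost that any preparation allows is
\begin{equation}\label{eq:Gamma}
\Gamma_c=\min_{\omega\in\Omega}\ \min_{x\in X}\ \sum_{i=1}^k\sum_{a\in A_i}c_i(a,x)f^i_a(\omega).
\end{equation}
This is the best constant in the PUR defined by $c=(c_1,\dots,c_k)$.

\subsection{Measurement error}
Let $F$ be sharp and let $\widetilde F=\{\widetilde f_a\}_{a\in A}$ be any measurement. The \emph{error bar width} \cite{BP}, \emph{Werner's measure} \cite{Wer} and the \emph{$l_\infty$ distance} are
\begin{align*}
\WW_\epsilon(\widetilde F,F)&=\inf\Bigl\{w>0\Bigm|\forall a,\omega:\ f_a(\omega)=1\Rightarrow\sum_{x\in O(a;w)}\widetilde f_x(\omega)\ge1-\epsilon\Bigr\},\\
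D_W(\widetilde F,F)&=\sup_\omega\sup_\varphi\Bigl|\sum_a\varphi(a)(\widetilde f_a-f_a)(\omega)\Bigr|,\\
D_\infty(\widetilde F,F)&=\sup_\omega\max_a|(\widetilde f_a-f_a)(\omega)|,
\end{align*}
where $\varphi$ ranges over the $1$-Lipschitz functions on $A$. Since $A$ is finite, the conditions defining $W_\epsilon$ and $\WW_\epsilon$ hold at the infima, with $O(a;0)=\{a\}$.

For a measurement $M=\{m_x\}_{x\in X}$ and a cost $c\colon A\times X\to\R$, the \emph{calibration error} (compare \cite{BLW,SRW}) is
\[
\Delta_c(M,F)=\max_a\ \max_{\omega:\,f_a(\omega)=1}\ \sum_xc(a,x)m_x(\omega).
\]
Let $c_0$ be the cost equal to $0$ for $a=x$ and to $1$ otherwise. Evaluating on eigenstates, with $\varphi=d(a,\cdot)$ for $D_W$, gives the first two of the known bounds
\begin{equation}\label{eq:compare}
\Delta_{c_0}\le D_\infty,\qquad \Delta_d\le D_W,\qquad \WW_\epsilon\le\frac2\epsilon D_W\quad(\epsilon>0).
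\end{equation}
The third follows from the second by Markov's inequality.

An \emph{approximate joint measurement} of $(F^1,\dots,F^k)$ is any measurement $M$ on $A_1\times\dots\times A_k$. Its marginals are denoted by $M^i$, or by $M^F$ and $M^G$ for a pair $(F,G)$ with sample spaces $A$ and $B$. The main theorems of \cite{TM} concern ideal $F,G$ in the theories described in the introduction. They assert, for every $M$ and $\epsilon_1+\epsilon_2\le1$, the existence of states $\omega,\omega'$ with
\begin{gather}
\WW_{\epsilon_1}(M^F,F)\ge W_{\epsilon_1+\epsilon_2}(\omega^F),\qquad
\WW_{\epsilon_2}(M^G,G)\ge W_{\epsilon_1+\epsilon_2}(\omega^G),\label{eq:TM1}\\
D_\infty(M^F,F)+D_\infty(M^G,G)\ge LE(\omega'^F)+LE(\omega'^G).\label{eq:TM2}
\end{gather}

\subsection{Main results: when preparation uncertainty bounds measurement uncertainty}
The following lemma converts the outcomes of an apparatus into preparations.

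\begin{lem}\label{lem:retro}
Let $J$ satisfy \eqref{eq:J}, and let $M=\{m_x\}_{x\in X}$ be a measurement. There are $\sigma_x\in V_+$ with $\sum_xu(\sigma_x)=1$ and
\[
f^i_a(\sigma_x)=m_x(Jf^i_a)\qquad\text{for all }i,a,x.
\]
\end{lem}
\begin{proof}
The functional $h\mapsto m_x(Jh)$ is positive on $E$, and $u\in E$. Let $\sigma_x$ be a positive extension of it. Then $\sum_xu(\sigma_x)=u(Ju)=1$.
\end{proof}

\begin{thm}\label{thm:iff}
For sharp measurements $F^1,\dots,F^k$ on an arbitrary state space, the following are equivalent.
\begin{itemize}
\item[(a)] The family is locally self-dual.
\item[(b)] For every finite set $X$, all costs $c_i\colon A_i\times X\to\R$ and every measurement $M$ on $X$,
\begin{equation}\label{eq:master}
\sum_{i=1}^k\Delta_{c_i}(M,F^i)\ge\Gamma_c.
\end{equation}
\end{itemize}
\end{thm}
\begin{proof}
Let $\mathcal R$ be the set of families $\rho=(\rho^i_a)_{i,a}$ in $V_+$ such that $(u-f^i_a)(\rho^i_a)=0$ for all $i,a$ and $\sum_au(\rho^i_a)=1$ for each $i$. It is convex and weak* compact, and it is nonempty by sharpness. An element of $\mathcal R$ is a choice, for each $i$ separately, of an ensemble of eigenstates of $F^i$. Hence
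\begin{equation}\label{eq:max}
\sum_i\Delta_{c_i}(M,F^i)=\max_{\rho\in\mathcal R}\sum_{i,a,x}c_i(a,x)m_x(\rho^i_a).
\end{equation}

(a)$\Rightarrow$(b). The family $\rho^i_a=Jf^i_a$ lies in $\mathcal R$. By Lemma \ref{lem:retro}, the right side of \eqref{eq:max} is at least
\[
\sum_x\sum_{i,a}c_i(a,x)f^i_a(\sigma_x)\ge\sum_xu(\sigma_x)\Gamma_c=\Gamma_c.
\]

(b)$\Rightarrow$(a). A \emph{test} will mean a positive function $m\in\Aff$ together with real numbers $c^i_a$ such that $\sum_{i,a}c^i_af^i_a\ge0$. Each test defines a continuous affine function
\[
L(\rho)=\sum_{i,a}c^i_a\,m(\rho^i_a)
\]
on $\mathcal R$. We claim that some $\rho\in\mathcal R$ satisfies $L(\rho)\ge0$ for all tests.

Suppose not. By compactness, there are finitely many tests $(m_x,\{c_i(a,x)\}_{i,a})$, $x=1,\dots,s$, whose functions $L_x$ are never all nonnegative. The image of $\mathcal R$ under $(L_1,\dots,L_s)$ is then a compact convex set disjoint from the nonnegative orthant of $\R^s$. Strict separation gives $\lambda_x\ge0$ with $\sum_x\lambda_xL_x<0$ on $\mathcal R$. Rescale the $\lambda_x$ so that $\sum_x\lambda_xm_x\le u$. Complete the effects $\lambda_xm_x$ to a measurement $M$ by one more outcome, and give that outcome cost zero. By \eqref{eq:max}, the left side of \eqref{eq:master} is negative. But $\Gamma_c\ge0$ by the definition of a test. This contradicts (b) and proves the claim.

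For the $\rho$ just found, since $m\ge0$ is arbitrary,
\[
\sum_{i,a}c^i_af^i_a\ge0\quad\Longrightarrow\quad\sum_{i,a}c^i_a\rho^i_a\in V_+.
\]
Applying this with both signs shows that every linear relation among the $f^i_a$ also holds among the $\rho^i_a$. So $Jf^i_a:=\rho^i_a$ defines a linear map on $E$, and this map satisfies \eqref{eq:J}.
\end{proof}

Theorem \ref{thm:iff} says that local self-duality is exactly what is needed for every PUR of the form \eqref{eq:Gamma} to be a MUR with the same constant. We now use it to improve \eqref{eq:TM1}.

\begin{thm}\label{thm:bar}
Let $(F^1,\dots,F^k)$ be locally self-dual, and let $M$ be an approximate joint measurement. For $\epsilon_1,\dots,\epsilon_k\in[0,1]$ with sum $\epsilon$, there is a state $\omega$ such that
\[
\WW_{\epsilon_i}(M^i,F^i)\ \ge\ W_{\epsilon/(1+\epsilon)}(\omega^{F^i})\qquad(i=1,\dots,k).
\]
\end{thm}
\begin{proof}
Put $w_i=\WW_{\epsilon_i}(M^i,F^i)$. For $x=(x_1,\dots,x_k)$, let $c_i(a,x)$ be $1$ if $a\notin O(x_i;w_i)$ and $0$ otherwise. Since the metric is symmetric, $\Delta_{c_i}(M,F^i)\le\epsilon_i$. Theorem \ref{thm:iff} therefore gives a state $\sigma$ and a point $x$ for which the tail probabilities
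\[
t_i=\sum_{a\notin O(x_i;w_i)}f^i_a(\sigma)
\]
have sum $t\le\epsilon$. We compensate for each tail by admixing an eigenstate. Choose $\nu_i\in\Omega$ with $f^i_{x_i}(\nu_i)=1$, and set
\[
\omega=\frac{1}{1+t}\Bigl(\sigma+\sum_it_i\nu_i\Bigr).
\]
For every $i$ we obtain
\[
\sum_{a\in O(x_i;w_i)}f^i_a(\omega)\ge\frac{(1-t_i)+t_i}{1+t}\ge1-\frac{\epsilon}{1+\epsilon}.\qedhere
\]
\end{proof}

Because $W_\delta$ is nonincreasing in $\delta$, Theorem \ref{thm:bar} and Proposition \ref{prop:class} imply \eqref{eq:TM1}. The useful range is also doubled. An equal mixture of an eigenstate of $F$ and one of $G$ has both widths $W_{1/2}$ equal to zero, so \eqref{eq:TM1} is empty once $\epsilon\ge1/2$. The new parameter stays below $1/2$ for all $\epsilon<1$. Appendix \ref{appB} shows that it cannot be lowered.

\begin{prop}\label{prop:opt}
Let $\epsilon_1,\epsilon_2>0$, $\epsilon=\epsilon_1+\epsilon_2\le1$ and $0\le\delta<\epsilon/(1+\epsilon)$. There are a polytope $\Omega$, a locally self-dual pair $(F,G)$ of ideal measurements and an approximate joint measurement $M$ such that $\WW_{\epsilon_1}(M^F,F)=\WW_{\epsilon_2}(M^G,G)=0$, whereas no state satisfies $W_\delta(\omega^F)=W_\delta(\omega^G)=0$.
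\end{prop}

The other inequalities of \cite{TM} extend as well.

\begin{cor}\label{cor:others}
In the setting of Theorem \ref{thm:bar}, let $d_i$ be the metric of $A_i$ and let $\lambda_i\ge0$. There are states $\omega,\omega',\omega''$ such that
\begin{align*}
D_W(M^i,F^i)&\ge\frac{\epsilon_i}{2}W_{\epsilon/(1+\epsilon)}(\omega^{F^i})\qquad(i=1,\dots,k),\\
\sum_i\lambda_iD_\infty(M^i,F^i)&\ge\sum_i\lambda_iLE(\omega'^{F^i}),\\
\sum_i\lambda_iD_W(M^i,F^i)&\ge\sum_i\lambda_i\min_{x\in A_i}\sum_ad_i(a,x)f^i_a(\omega'').
\end{align*}
\end{cor}
\begin{proof}
For the first line, combine \eqref{eq:compare} with Theorem \ref{thm:bar}. For the others, combine it with \eqref{eq:master} for the costs $\lambda_ic_0(a,x_i)$ and $\lambda_id_i(a,x_i)$.
\end{proof}

\begin{rmk}
The entropic relation of \cite{TM2} also holds under local self-duality. Consider the joint distributions $p_i(a,x)=m_x(Jf^i_a)$. By Lemma \ref{lem:retro}, conditioning $p_i$ on $x$ gives the distribution of $F^i$ in the state $\sigma_x/u(\sigma_x)$. Hence $\sum_iH_{p_i}(a|x)\ge\min_\omega\sum_iH(\omega^{F^i})$.
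\end{rmk}

\begin{eg}[Transitivity alone is not enough]\label{eg:oct}
For $1<\ell<2$, consider the octagon
\[
\Omega=\{(x,y)\mid |x|\le1,\ |y|\le1,\ |x|+|y|\le\ell\}.
\]
The symmetries of the square act transitively on its vertices. The effects $f_\pm=(1\pm x)/2$ and $g_\pm=(1\pm y)/2$ each vanish on an edge and attain $1$, so they form ideal measurements $F$ and $G$. For $m_{st}=\frac14(1+(sx+ty)/\ell)$ with $s,t=\pm1$, we have
\[
D_\infty(M^F,F)+D_\infty(M^G,G)=1-\frac1\ell,\qquad
\min_\omega\bigl[LE(\omega^F)+LE(\omega^G)\bigr]=1-\frac\ell2.
\]
So \eqref{eq:TM2} fails for $\ell<\sqrt2$, and the limit $\ell\to1$ shows that no constant factor repairs it.

For $\ell\ge\sqrt2$, let $J$ be the linear map that sends the function $1+\alpha x+\beta y$ to the point $(\alpha,\beta)$. The generators of the positive functions go to $(\pm1,0)$, $(0,\pm1)$ and $(\pm1,\pm1)/\ell$. These points lie in $\Omega$, and \eqref{eq:J} holds. In this family, therefore, \eqref{eq:TM2} by itself is equivalent to local self-duality.
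\end{eg}

\subsection{Main results: a dichotomy in quantum theory}
For two PVMs, each observable can keep its own confidence level. The next theorem applies in particular to every pair of PVMs in finite dimension, which is the setting of \cite{Miy}.

\begin{thm}\label{thm:lossless}
Let $(F,G)$ be a locally self-dual pair of PVMs in $B(\HH)$, and let $M$ be an approximate joint measurement. For all $\epsilon_1,\epsilon_2\in[0,1]$ there is a state $\omega$ with
\[
\WW_{\epsilon_1}(M^F,F)\ge W_{\epsilon_1}(\omega^F),\qquad \WW_{\epsilon_2}(M^G,G)\ge W_{\epsilon_2}(\omega^G).
\]
There is also a state $\omega'$ with both $D_\infty(M^F,F)\ge LE(\omega'^F)$ and $D_\infty(M^G,G)\ge LE(\omega'^G)$.
\end{thm}
\begin{proof}
Let $w_1,w_2$ be the two error bar widths, and define the projections
\[
\hat F_x=\sum_{a\in O(x;w_1)}F_a,\qquad \hat G_y=\sum_{b\in O(y;w_2)}G_b.
\]
Define angles in $[0,\pi/2]$ by $\cos\theta=\max_{x,y}\|\hat F_x\hat G_y\|$ and $\sin^2\alpha_j=\epsilon_j$. The functionals $\sigma_{xy}$ of Lemma \ref{lem:retro} satisfy
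\[
\sum_{x,y}\sigma_{xy}(\hat F_x)=\sum_a\sum_{x\in O(a;w_1)}(JF_a)(M^F_x)\ge1-\epsilon_1,
\]
and in the same way $\sum_{x,y}\sigma_{xy}(\hat G_y)\ge1-\epsilon_2$.

We apply the angle argument of Landau and Pollak \cite{LP} to all pairs $(x,y)$ at once. Let $\Psi$ be the GNS vector of the state $\bigoplus_{x,y}\sigma_{xy}$ on $\bigoplus_{x,y}B(\HH)$. Let $\hat F$ and $\hat G$ be the images of $\bigoplus_{x,y}\hat F_x$ and $\bigoplus_{x,y}\hat G_y$ in that representation. Then
\[
\|\hat F\Psi\|\ge\cos\alpha_1,\qquad\|\hat G\Psi\|\ge\cos\alpha_2,\qquad\|\hat F\hat G\|\le\cos\theta.
\]
We claim that $\theta\le\alpha_1+\alpha_2$, and may assume $\alpha_1+\alpha_2<\pi/2$. Measure angles by the real part of the inner product. The nonzero vectors $\hat F\Psi$ and $\hat G\Psi$ make angles at most $\alpha_1$ and $\alpha_2$ with $\Psi$, and an angle at least $\theta$ with each other. The triangle inequality on the sphere proves the claim.

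Now fix $(x,y)$ attaining $\cos\theta$. Choose unit vectors $\xi_n\in\hat F_x\HH$ and $\eta_n\in\hat G_y\HH$ whose angles $\theta_n$ tend to $\theta$. Let $\psi_n$ be the point of the shortest arc from $\xi_n$ to $\eta_n$ at angle $\min(\alpha_1,\theta_n)$ from $\xi_n$. Then
\[
\|\hat F_x\psi_n\|^2\ge1-\epsilon_1,\qquad\liminf_n\|\hat G_y\psi_n\|^2\ge1-\epsilon_2.
\]
Any weak* cluster point $\omega$ of these vector states proves the first assertion.

For the second, take $\epsilon_1=D_\infty(M^F,F)$ and $\epsilon_2=D_\infty(M^G,G)$. Then $w_1=w_2=0$, and $W_\epsilon=0$ is equivalent to $LE\le\epsilon$.
\end{proof}

In infinite dimension $\omega$ need not be a density operator. The vectors $\psi_n$ show that a vector state suffices if $\epsilon_2$ on the right side is increased by an arbitrarily small amount.

The next theorem describes all remaining pairs. Write $F^{(n)}=\{F_{\mathbf a}\}_{\mathbf a\in A^n}$, where $F_{\mathbf a}=F_{a_1}\otimes\dots\otimes F_{a_n}$, and define $G^{(n)}$ likewise.

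\begin{thm}\label{thm:dich}
Let $F,G$ be PVMs in $B(\HH)$.
\begin{itemize}
\item[(I)] If some state is undisturbed by both, then $(F^{(n)},G^{(n)})$ is locally self-dual in $B(\HH^{\otimes n})$ for every $n$, so Theorem \ref{thm:lossless} applies to it.
\item[(II)] Otherwise there is a $\kappa\in(0,1)$ with the following property. For every $n$, all states satisfy
\begin{equation}\label{eq:bigprep}
LE(\omega^{F^{(n)}})+LE(\omega^{G^{(n)}})\ge1-\kappa^n,
\end{equation}
whereas some approximate joint measurement $M$ has marginals with
\begin{equation}\label{eq:smallerr}
D_\infty(M^1,F^{(n)}),\ D_\infty(M^2,G^{(n)})\ \le\ 2\kappa^{n/2}+2^{-n}.
\end{equation}
\end{itemize}
\end{thm}

In case (II), \eqref{eq:TM2} fails for large $n$, even with any constant factor. Inequality \eqref{eq:TM1} fails too, for any metrics and any fixed $\epsilon_1,\epsilon_2>0$ with sum below $1/2$. Indeed, by \eqref{eq:smallerr} both error bar widths eventually vanish, while by \eqref{eq:bigprep} both widths $W_\delta$ can vanish only if $\delta\ge(1-\kappa^n)/2$. Both estimates are operator norm bounds, so the failure persists when only density operators are admitted as states.

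\begin{proof}
(I) Let $\tau$ be undisturbed by $F$ and $G$. Inductively, let $\tau'$ be a state on $B(\HH^{\otimes(n-1)})$ undisturbed by $F^{(n-1)}$ and $G^{(n-1)}$. With $T_\xi\zeta=\xi\otimes\zeta$, define a unital positive map $S\colon B(\HH^{\otimes n})\to B(\HH)$ by
\[
\langle\xi,S(X)\eta\rangle=\tau'(T_\xi^*XT_\eta).
\]
It satisfies $S((Y\otimes1)X)=YS(X)$ and $S(X(Y\otimes1))=S(X)Y$. It also satisfies $S((1\otimes Z)X)=S(X(1\otimes Z))$ when $Z$ belongs to $F^{(n-1)}$ or $G^{(n-1)}$. Hence $\tau\circ S$ is undisturbed by $F^{(n)}$ and $G^{(n)}$, and Proposition \ref{prop:q} applies.

(II) The states undisturbed by $F$ form the weak* compact convex set $\{\omega\circ\LL_F\mid\omega\in\Omega\}$, and similarly for $G$. By assumption these two sets are disjoint; in particular $|A|,|B|\ge2$. The Hahn--Banach theorem separates them strictly by a self-adjoint operator. After a shift and a rescaling, we obtain $X=X^*$ and $\gamma\in(0,1)$ with
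\begin{equation}\label{eq:sep}
\|X\|\le1,\qquad\LL_F(X)\ge\gamma,\qquad\LL_G(X)\le-\gamma.
\end{equation}
Put $\kappa=\sqrt{1-\gamma^2}$ and choose $t$ with $\tanh t=\gamma$, so that $\cosh t-\gamma\sinh t=\kappa$. Convexity of the exponential on $[-1,1]$ gives $e^{\pm tX}\le\cosh t\pm X\sinh t$. Together with \eqref{eq:sep}, this yields
\[
F_ae^{-tX}F_a\le\kappa F_a,\qquad G_be^{tX}G_b\le\kappa G_b.
\]
For $R=(e^{tX})^{\otimes n}$ it follows that
\begin{equation}\label{eq:R}
\|R^{-1/2}F_{\mathbf a}\|\le\kappa^{n/2},\qquad\|R^{1/2}G_{\mathbf b}\|\le\kappa^{n/2}.
\end{equation}
Thus $\|F_{\mathbf a}G_{\mathbf b}\|\le\kappa^n$. The bound $\|F_{\mathbf a}+G_{\mathbf b}\|\le1+\|F_{\mathbf a}G_{\mathbf b}\|$, valid for any two projections, now gives \eqref{eq:bigprep}.

Let $\Pi$ be the spectral projection of $R$ for $[1,\infty)$, and put $\Pi^\perp=1-\Pi$. Since $\Pi\le R$ and $\Pi^\perp\le R^{-1}$, \eqref{eq:R} gives
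\[
\|\Pi^\perp F_{\mathbf a}\|\le\kappa^{n/2},\qquad\|\Pi G_{\mathbf b}\|\le\kappa^{n/2}.
\]
So $\Pi$ tells the eigenstates of $F^{(n)}$ from those of $G^{(n)}$, and it does so gently in the sense of \cite{Win}. We measure $\Pi$, then measure the observable it indicates, and output a random value for the other one:
\[
M_{\mathbf{ab}}=|B|^{-n}\,\Pi F_{\mathbf a}\Pi+|A|^{-n}\,\Pi^\perp G_{\mathbf b}\Pi^\perp.
\]
These operators are positive and sum to $1$. The first marginal satisfies
\[
F_{\mathbf a}-M^1_{\mathbf a}=\Pi^\perp F_{\mathbf a}+\Pi F_{\mathbf a}\Pi^\perp-|A|^{-n}\Pi^\perp,
\]
which has norm at most $2\kappa^{n/2}+2^{-n}$. The second marginal is treated in the same way, and \eqref{eq:smallerr} follows.
\end{proof}

\begin{eg}[Two three-outcome PVMs]\label{eg:free}
Let $\HH=\ell^2(\Z_3*\Z_3)$, and let $s,t$ generate the two free factors. Let $F$ and $G$ be the spectral measures of the left translations by $s$ and $t$. Then $\LL_F$ and $\LL_G$ average over conjugation by the powers of these translations. Let $X$ multiply by $+1$ on reduced words beginning with $s$ or $s^2$, and by $-1$ on all other words. Each set $\{g,sg,s^2g\}$ contains exactly two words of the first kind, and each set $\{g,tg,t^2g\}$ contains at most one. So \eqref{eq:sep} holds with $\gamma=1/3$, and case (II) occurs with $\kappa=\sqrt8/3$.
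\end{eg}

\begin{cor}
Inequality \eqref{eq:TM2} holds for all pairs of PVMs and all approximate joint measurements in a von Neumann algebra $\mathfrak M$ if and only if $\mathfrak M$ has a tracial state. The same is true of \eqref{eq:TM1}.
\end{cor}
\begin{proof}
A tracial state is undisturbed by every PVM, so Proposition \ref{prop:q}, Theorem \ref{thm:bar} and Corollary \ref{cor:others} apply. If there is no tracial state, $\mathfrak M$ is properly infinite and contains a unital copy of $B(\ell^2)$ \cite[Ch.~V]{Takes}. The norm bounds behind \eqref{eq:bigprep} and \eqref{eq:smallerr} for Example \ref{eg:free} carry over to this copy.
\end{proof}

The space $L^2(\R)$ is singled out in \cite{TM} as a target for generalization. Appendix \ref{appC} shows that case (II) occurs there for functions of the canonical pair $Q,P$, with $[Q,P]=i$.

\begin{prop}\label{prop:QP}
Divide the unit circle into $N$ equal half-open arcs, and let $F$ and $G$ consist of the corresponding spectral projections of $e^{iQ^2}$ and $e^{iP^2}$. For all sufficiently large $N$, the pair $(F,G)$ falls under case (II).
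\end{prop}

This does not conflict with the MURs of \cite{Wer,BP,BLW}, which concern $Q$ and $P$ themselves with the Euclidean metric.

\section{Conclusion and Discussion}\label{sec4}
The passage from PURs to MURs is governed by a property of the measurements, namely local self-duality. Transitivity together with self-duality is one of several ways to guarantee it. Under this property the error bar inequality of \cite{TM} holds for any number of measurements, in any dimension, and at a better confidence level. In quantum theory the property is the existence of a hypertrace. A pair of PVMs satisfies \eqref{eq:TM2} on all tensor powers exactly when such a state exists, so the unrestricted infinite dimensional extension of \cite{Miy,TM} is false.

Three limitations should be noted. First, the converse in Theorem \ref{thm:iff} uses all cost functions; we derived local self-duality from \eqref{eq:TM2} alone only in Example \ref{eg:oct} and, through tensor powers, in quantum theory. Second, Proposition \ref{prop:opt} gives optimality among all locally self-dual pairs, and we do not know whether the lossless form of Theorem \ref{thm:lossless} holds in every transitive self-dual theory. Third, all sample spaces here are finite, and a criterion for continuous outcomes remains to be found.

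\appendix
\section{Proof of Proposition \ref{prop:inv}}\label{appA}
We show that the self-dualizing inner products form a geodesically convex set, and then argue in the manner of Cartan's fixed point theorem.

The compact linear group $GL(\Omega)$ is real algebraic, and $\Omega$ is the convex hull of one of its orbits. Hence $\Omega$ is semialgebraic \cite{SSS}. By the Tarski--Seidenberg theorem, so are $V_+$ and the group $\mathcal G$ of linear bijections $L$ with $LV_+=V_+$. That is, membership in $\mathcal G$ is decided by the signs of finitely many polynomials in the entries of $L$.

Fix a $GL(\Omega)$-invariant inner product $(\cdot,\cdot)$, and let $C$ be the dual cone of $V_+$ for it. Let $\mathcal S$ be the set of positive definite operators $S$ with $SV_+=C$. The inner product $(\cdot,S\,\cdot)$ is self-dualizing exactly when $S\in\mathcal S$, so $\mathcal S$ is nonempty. It is invariant under conjugation by $GL(\Omega)$, since this group is orthogonal and preserves both cones. It is closed among the positive definite operators, since $SV_+\subset C$ and $S^{-1}C\subset V_+$ are closed conditions.

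Take $S_0,S_1\in\mathcal S$, and put
\[
H=S_0^{-1/2}S_1S_0^{-1/2},\qquad S_t=S_0^{1/2}H^tS_0^{1/2},\qquad L_t=S_0^{-1}S_t=S_0^{-1/2}H^tS_0^{1/2}.
\]
Then $S_t\in\mathcal S$ if and only if $L_t\in\mathcal G$. The set $Z=\{t\in\R\mid L_t\in\mathcal G\}$ is a subgroup containing $1$. Since $H$ is positive definite, a polynomial in the entries of $L_t$ is a finite real combination of functions $e^{\mu t}$ with $\mu\in\R$. Its sign is therefore constant for large $t$. As $Z$ contains all integers, it contains a half-line, and so $Z=\R$. Thus $S_t\in\mathcal S$ for all $t$.

The function $\Phi(S)=\Tr\,S+\Tr\,S^{-1}$ has compact sublevel sets among the positive definite operators, so it attains a minimum on $\mathcal S$. With the spectral decomposition $H=\sum_j\lambda_j\Pi_j$ we have
\[
\Phi(S_t)=\sum_j\bigl[\lambda_j^t\,\Tr(S_0\Pi_j)+\lambda_j^{-t}\,\Tr(S_0^{-1}\Pi_j)\bigr].
\]
All the traces are positive, so this is strictly convex in $t$ unless $S_0=S_1$. The minimizer $S$ is therefore unique. Since $\Phi$ and $\mathcal S$ are invariant under conjugation by $GL(\Omega)$, the operator $S$ commutes with $GL(\Omega)$. Hence $(\cdot,S\,\cdot)$ is invariant and self-dualizing.\qed

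\section{Proof of Proposition \ref{prop:opt}}\label{appB}
\emph{The theory.} Decreasing $\epsilon_1$ and $\epsilon_2$ slightly, we may assume that they are rational. Choose $n$ such that $n\epsilon_1/\epsilon$ is an integer and
\begin{equation}\label{eq:n}
\frac4n\le\min(\epsilon_1,\epsilon_2)\le\frac12,\qquad(1+\epsilon)(1-\delta)>1+\frac1n.
\end{equation}
Fix $S\subset\Z_n$ with $|S|=n\epsilon_1/\epsilon$. For probability vectors $p,q$ on $\Z_n$, put
\[
h_{ab}(p,q)=\begin{cases}1+\frac1n-p_a-\epsilon q_b&(b-a\in S),\\[2pt]1+\frac1n-\epsilon p_a-q_b&(b-a\notin S).\end{cases}
\]
Let $K$ be the set of pairs $(p,q)$ on which all $h_{ab}$ are nonnegative. Let $\Omega$ consist of the triples $(p,q,r)$, where $(p,q)\in K$ and $r$ is a probability vector on $\Z_n^2$ with
\begin{equation}\label{eq:r}
\sum_yr_{ay}\ge p_a-\epsilon_1,\qquad\sum_xr_{xb}\ge q_b-\epsilon_2\qquad\text{for all }a,b.
\end{equation}
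We identify $V$ with the linear span of these triples. Define $f_a=p_a$, $g_b=q_b$ and $m_{xy}=r_{xy}$, and give $\Z_n$ the discrete metric.

By \eqref{eq:r}, both error bar widths vanish. A state with both widths $W_\delta$ equal to zero would have $p_a,q_b\ge1-\delta$ for some $a,b$. By \eqref{eq:n} this makes $h_{ab}$ negative, which is impossible.

\emph{Ideality.} The choice $r_{xy}=p_xq_y$ shows that $\Omega$ projects onto $K$. Let $\pi$ be the uniform distribution and $\mathbf 1_a$ the point mass at $a$. The pairs $(\mathbf 1_a,\pi)$ and $(\pi,\mathbf 1_b)$ lie in $K$, so $F$ and $G$ are sharp. Consider the state with $p$ uniform on $\Z_n\setminus\{a\}$ and with $q,r$ uniform. There, $p_a\ge0$ is the only defining inequality that is tight. So $f_a$ vanishes on a facet and is indecomposable. An indecomposable effect that attains $1$ is pure. The same applies to $g_b$, so $F$ and $G$ are ideal.

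\emph{Local self-duality.} The space $E$ consists of the affine functions on $K$. By Farkas' lemma, its positive cone is generated by the $f_a$, $g_b$ and $h_{ab}$. Put
\[
s_{xy}=\begin{cases}\bigl((1-\epsilon)\mathbf 1_x+\epsilon\pi,\ \mathbf 1_y\bigr)&(y-x\in S),\\[2pt]\bigl(\mathbf 1_x,\ (1-\epsilon)\mathbf 1_y+\epsilon\pi\bigr)&(y-x\notin S).\end{cases}
\]
These points lie in $K$. Indeed, $h_{xy}(s_{xy})=(1-\epsilon)/n$, and for $(a,b)\ne(x,y)$ one of the entries $p_a,q_b$ of $s_{xy}$ is at most $1/n$. Define
\[
Jh=\Bigl(\bigl\{\tfrac1nh(\mathbf 1_a,\pi)\bigr\}_a,\ \bigl\{\tfrac1nh(\pi,\mathbf 1_b)\bigr\}_b,\ \bigl\{\tfrac1{n^2}h(s_{xy})\bigr\}_{x,y}\Bigr).
\]
Each of the three families of points is invariant under simultaneous cyclic shifts, and so has barycentre $(\pi,\pi)$. Hence each block of $Jh$ sums to $h(\pi,\pi)$.

We have $nJf_a=(\mathbf 1_a,\pi,r)$ with $r_{xy}=f_a(s_{xy})/n$, and
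\[
\sum_yr_{ay}\ge\frac{|S|(1-\epsilon)+n-|S|}{n}=1-\epsilon_1.
\]
All other right sides in \eqref{eq:r} are negative. So $nJf_a$ is a state, and it is an eigenstate of $f_a$. In the same way, using $n-|S|=n\epsilon_2/\epsilon$, the triple $nJg_b$ is an eigenstate of $g_b$.

Finally let $h=h_{ab}$. Then $0\le h\le2$ on $K$, and $h(\pi,\pi)=1-\epsilon/n\ge1/2$. So $Jh/h(\pi,\pi)$ is a triple of probability vectors whose first two blocks have entries at most $4/n$. By \eqref{eq:n}, any such triple lies in $\Omega$. Thus $J$ maps all generators into $V_+$, and \eqref{eq:J} holds.\qed

\section{Proof of Proposition \ref{prop:QP}}\label{appC}
Put $U_1=e^{iQ^2}$ and $U_2=e^{iP^2}$. Suppose that a state $\tau_N$ undisturbed by $F$ and $G$ exists for infinitely many $N$. Each $U_j$ lies within $2\pi/N$, in norm, of a linear combination of its $N$ spectral projections. Hence
\[
|\tau_N(U_jX-XU_j)|\le4\pi\|X\|/N.
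\]
A weak* cluster point of the $\tau_N$ is therefore invariant under conjugation by the discrete group generated by $U_1$ and $U_2$.

We use Bekka's theorem \cite[Theorem 5.1]{Bek}: a unitary representation on $\HH$ admits a conjugation-invariant state on $B(\HH)$ if and only if its action by conjugation on the Hilbert--Schmidt operators has almost invariant unit vectors. The suitably normalized Weyl symbol maps the Hilbert--Schmidt operators unitarily onto $L^2(\R^2)$. Under this map, conjugation by $U_1$ and $U_2$ becomes composition with the shears
\[
T_1(q,p)=(q,\,p-2q),\qquad T_2(q,p)=(q+2p,\,p)
\]
(see \cite{Fol}). The squared moduli of almost invariant unit vectors thus give absolutely continuous probability measures $\mu_n$ on $\R^2$ such that
\[
\mu_n(T_j^lC)-\mu_n(C)\to0
\]
for every Borel set $C$, every $l\in\Z$ and $j=1,2$.

Let $C_1=\{|p|<|q|\}$ and $C_2=\{|q|<|p|\}$. The map $T_1$ shifts the slope $p/q$ by $-2$, so the sets $T_1^lC_1$ are pairwise disjoint. Hence $\mu_n(C_1)\to0$. Using $T_2$ in the same way gives $\mu_n(C_2)\to0$. But $C_1\cup C_2$ covers the plane up to a null set, which is a contradiction.\qed

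\end{document}
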